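# Short proofs of Morier-Genoud's theorems on string data and on degenerations of Richardson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morier-Genoud proved an affine formula for the Schützenberger involution in terms of string and Lusztig data. She used it to show that Richardson varieties degenerate to unions of toric varieties given by faces of the string cone. We give short, mutually independent proofs of both results, for every semisimple group and every reduced word. The formula follows from one identity for quantum $\mathfrak{sl}_2$. The degeneration follows from one congruence, proved here by the binomial theorem: the divided powers $F_i^p/p!$ satisfy the Serre relations modulo $p$.

## 1. The theorems

Let $G$ be a simply connected semisimple complex group, with Borel subgroup $B$, Weyl group $W$ and Lie algebra $\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$. Put $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and $\alpha_{i^*}=-w_0\alpha_i$. For a dominant weight $\lambda$, put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and $\lambda^*=-w_0\lambda$. Let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$ and canonical basis $\mathcal B(\lambda)$.

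Fix a reduced word $\mathbf i=(i_1,\dots,i_N)$ for $w_0$. Each $b\in\mathcal B(\lambda)$ has a string datum $c_{\mathbf i}(b)\in\mathbb N^N$ and a Lusztig datum $L_{\mathbf i}(b)\in\mathbb N^N$. The Chevalley involution $\phi:E_i\leftrightarrow F_i$ induces a bijection $\phi_\lambda:\mathcal B(\lambda)\to\mathcal B(\lambda^*)$. These notions are recalled in §2. The Schützenberger involution $\eta_\lambda$ of $\mathcal B(\lambda)$ is $\phi_\lambda$ followed by the diagram automorphism $i\mapsto i^*$.

**Theorem A** ([MG, §§2.6–2.7]). *If $c_{\mathbf i}(b)=t$, then $L_{\mathbf i}(\phi_\lambda b)=L_{\mathbf i^*}(\eta_\lambda b)=t'$, where*
$$t'_k=\lambda_{i_k}-t_k-\sum_{j>k}a_{i_ki_j}t_j .$$

The "geometric lifting" form of this theorem is Corollary 2 below.

For $w,\tau\in W$, put $X_w=\overline{BwB/B}$, $X^\tau=w_0X_\tau$ and $X_w^\tau=X_w\cap X^\tau$. In terms of extremal weight vectors, the corresponding Demazure modules are
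$$V_w(\lambda)=U(\mathfrak n)v_{w\lambda},\qquad V^\tau(\lambda)=U(\mathfrak n^-)v_{w_0\tau\lambda}.$$
Fix a regular dominant weight $\lambda_0$ and set
$$\Gamma=\{(n,c_{\mathbf i}(b)) : n\in\mathbb N,\ b\in\mathcal B(n\lambda_0)\}.$$
This is the set of lattice points of a rational polyhedral cone $C\subset\mathbb R^{1+N}$. Write $b_\gamma$ for the basis element indexed by $\gamma\in\Gamma$, and set
$$\Gamma_w^\tau=\{\gamma=(n,t)\in\Gamma : b_\gamma\in V_w(n\lambda_0)\cap V^\tau(n\lambda_0)\}.$$

**Theorem B** ([MG, §3.4]). *Suppose $X_w^\tau\ne\emptyset$. Then $\Gamma_w^\tau$ is the set of lattice points in a union of faces of $C$. There is a flat projective family over $\mathbb A^1$ with fibre $X_w^\tau$ at every nonzero point. Its fibre at $0$ is the reduced union of the normal toric varieties $\operatorname{Proj}\mathbb C[\Phi\cap\mathbb Z^{1+N}]$, where $\Phi$ runs over these faces.*

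### Previous proofs

Morier-Genoud's proof of Theorem A rests on Berenstein and Zelevinsky's theorem [BZ] that changes of string data and of Lusztig data are tropicalizations of maps between totally positive varieties. Kamnitzer's version for MV polytopes [Kam] also uses [BZ]. Baumann, Gaussent and Kamnitzer [BGK] prove a Kac–Moody generalization using Saito reflections, nilpotent varieties, tilting theory for preprojective algebras, and folding.

Theorem B builds on Caldero's toric degeneration of $G/B$ [Cal]. Its crux is that $\Gamma_w^\tau$ is stable under dilation. In [MG] this is proved by changing to words adapted to $w$ and to $\tau$. That argument uses Theorem A, two tropical formulas of [BZ], and Littelmann's description of Demazure crystals in adapted words. Dilation can also be deduced from Kashiwara's similarity theorem for crystals [K3], which moves the work into that theorem. Fujita later identified the faces for opposite Schubert varieties [F1] and extended Theorem B to cluster degenerations [F2].

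### What is new

The statements are Morier-Genoud's. The two proofs are, to my knowledge, new.

- Theorem A is read off from a single matrix coefficient, which is computed in rank one (§3).
- Dilation is obtained by reducing one linear relation modulo a large prime (§4). The same argument treats $X_w$ and $X^\tau$. It uses neither Theorem A nor Lusztig data.

Neither proof compares the parametrizations attached to different reduced words. Beyond the foundational facts of §2, they use no total positivity, tropicalization, combinatorics of Demazure crystals, or case analysis.

Several ingredients are borrowed. Extracting PBW exponents with braid operators goes back to Saito [S]; see also [CM]. A crystal counterpart of Lemma 1 is [MT, Proposition 2.2]. The substitution $F_i\mapsto F_i^{(p)}$ is the classical form of Lusztig's Frobenius splitting [Lu, Ch. 35], applied to Schubert varieties in [Li2, KL]; we prove what we need of it. The principle that Frobenius splittings give reduced initial ideals is Knutson's [Kn]. The leading terms in §4.1 and the family in §4.4 follow [Cal, Kav]. The convexity step in §4.4 is from [MG], where Baumann's help is acknowledged. These steps are also proved here in full.

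## 2. Standard facts

We use the following facts, which underlie the definitions in the two theorems. Section 3 works over $\mathbb Q(q)$, and Section 4 at $q=1$. Divided powers are written $F_i^{(m)}$. The basis of $V(\lambda)^*$ dual to $\mathcal B(\lambda)$ is $\{b^*\}$, and $b^*A$ means $b^*\circ A$.

**(F1) Divided powers** ([K1, Lemma 5.1.1], [Lu, §§14.3–14.4]). The matrix of $F_i^{(m)}$ in $\mathcal B(\lambda)$ has entries in $\mathbb Z[q^{\pm1}]$. If $t=\varepsilon_i(b)$, then
$$b^*F_i^{(t)}=(\tilde e_i^{\,t}b)^*,\qquad b^*F_i^{(m)}=0\quad(m>t).$$
Also $\varphi_i(b)=t+\langle\operatorname{wt}b,\alpha_i^\vee\rangle$ is nonnegative.

**(F2) String data** ([Li1, §1]). Put $b_0=b$, $t_k=\varepsilon_{i_k}(b_{k-1})$ and $b_k=\tilde e_{i_k}^{\,t_k}b_{k-1}$. By definition $c_{\mathbf i}(b)=(t_1,\dots,t_N)$. One has $b_N=v_\lambda$, so $c_{\mathbf i}$ is injective. Moreover $\Gamma=C\cap\mathbb Z^{1+N}$ for a rational polyhedral cone $C$.

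**(F3) Braid operators** ([Lu, 5.2.2, 37.1.2]). Let $T_i=T'_{i,-1}$, the convention of [MG]. It acts on $U_q(\mathfrak g)$ and on $V(\lambda)$, with $T_i(Av)=T_i(A)T_i(v)$, and it sends weight $\mu$ to weight $s_i\mu$. Suppose that $E_iu=0$ and $\langle\operatorname{wt}u,\alpha_i^\vee\rangle=m$. Then $T_iF_i^{(j)}u$ is a scalar multiple of $F_i^{(m-j)}u$ for $0\le j\le m$, and $T_iu=F_i^{(m)}u$.

**(F4) Lusztig data** ([Lu], [S]). The PBW monomials are
$$E^{\mathbf i}(s)=E_{i_1}^{(s_1)}\,T_{i_1}(E_{i_2}^{(s_2)})\cdots (T_{i_1}\cdots T_{i_{N-1}})(E_{i_N}^{(s_N)}),\qquad F^{\mathbf i}(s)=\phi(E^{\mathbf i}(s)).$$
The canonical basis $\{b_{\mathbf i}(s):s\in\mathbb N^N\}$ of $U_q(\mathfrak n^-)$ is labelled so that the coefficient of $b_{\mathbf i}(s')$ in $F^{\mathbf i}(s)$ takes the value $\delta_{s,s'}$ at $q=\infty$. The nonzero vectors $b_{\mathbf i}(s)v_\lambda$ are distinct and form $\mathcal B(\lambda)$. By definition $L_{\mathbf i}(b_{\mathbf i}(s)v_\lambda)=s$.

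**(F5) The Chevalley involution** ([Lu, §21.1]). Let $v_\lambda^-\in\mathcal B(\lambda)$ be the lowest weight vector. The linear isomorphism $\phi_\lambda(Av_\lambda)=\phi(A)v_{\lambda^*}^-$ maps $\mathcal B(\lambda)$ onto $\mathcal B(\lambda^*)$. In particular it sends $v_\lambda^-$ to $v_{\lambda^*}$.

**(F6) Demazure modules** ([K2, Proposition 3.2.3 and §4]). Each of $V_w(\lambda)$ and $V^\tau(\lambda)$ is spanned by a subset of $\mathcal B(\lambda)$.

Of these facts, Theorem B needs only (F1), (F2) and (F6).

## 3. Proof of Theorem A

**Lemma 1.** *Let $b\in\mathcal B(\lambda)$, $t=\varepsilon_i(b)$ and $t'=\varphi_i(b)$. Then*
$$b^*E_i^{(t')}T_i=b^*F_i^{(t)}=(\tilde e_i^{\,t}b)^*.$$

*Proof.* The second equality is (F1). For the first, both linear forms vanish outside the weight space of weight
$$\nu=\operatorname{wt}b+t\alpha_i=s_i(\operatorname{wt}b-t'\alpha_i).$$
Note that $\langle\nu,\alpha_i^\vee\rangle=t+t'$. This weight space is spanned by vectors $F_i^{(j)}u$, where $j\ge0$, $E_iu=0$ and $\operatorname{wt}u=\nu+j\alpha_i$.

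By (F3), both $E_i^{(t')}T_i$ and $F_i^{(t)}$ send such a vector to a multiple of $F_i^{(t+j)}u$. If $j>0$, then $b^*$ kills both images, by (F1). If $j=0$, the images are equal:
$$E_i^{(t')}T_iu=E_i^{(t')}F_i^{(t+t')}u=F_i^{(t)}u.\qquad\square$$

*Proof of Theorem A.* Let $b_0,\dots,b_N$ be as in (F2). Since $\operatorname{wt}b_{k-1}=\lambda-\sum_{j\ge k}t_j\alpha_{i_j}$, the number $\varphi_{i_k}(b_{k-1})$ is exactly the $t'_k$ of the theorem. Applying Lemma 1 $N$ times gives
$$b^*\big(E_{i_1}^{(t'_1)}T_{i_1}\,E_{i_2}^{(t'_2)}T_{i_2}\cdots E_{i_N}^{(t'_N)}T_{i_N}\,v_\lambda\big)=b_N^*(v_\lambda)=1 .$$

Move all the $T_{i_k}$ to the right. The vector $T_{i_1}\cdots T_{i_N}v_\lambda$ has weight $w_0\lambda$, so it equals $\kappa v_\lambda^-$ for a scalar $\kappa$ independent of $b$. Thus
$$\kappa\, b^*\big(E^{\mathbf i}(t')v_\lambda^-\big)=1 .$$
In the special case $b=v_\lambda^-$, weights force $t'=0$. Hence $\kappa=1$.

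So every $b$ has coefficient $1$ in its vector $E^{\mathbf i}(t')v_\lambda^-$. By (F5), $\phi_\lambda b$ has coefficient $1$ in $F^{\mathbf i}(t')v_{\lambda^*}$. By (F4), this coefficient vanishes at $q=\infty$ unless $L_{\mathbf i}(\phi_\lambda b)=t'$. Therefore $L_{\mathbf i}(\phi_\lambda b)=t'$.

Finally, the diagram automorphism sends $b_{\mathbf i}(t')$ to $b_{\mathbf i^*}(t')$, which gives the assertion about $\eta_\lambda$. $\square$

### The geometric lifting

We now translate Theorem A into the language of [MG]. Put $x_i(z)=\exp(zE_i)$ and $y_i(z)=\exp(zF_i)$, and define
$$x_{\mathbf i}(z)=\prod_{k=1}^N x_{i_k}(z_k),\qquad x_{-\mathbf i}(z)=\prod_{k=1}^N y_{i_k}(z_k)\,z_k^{-\alpha_{i_k}^\vee}.$$
Let $\phi$ also denote the Chevalley involution of $G$, written $g\mapsto g^{\iota T}$ in [MG]. For $g$ in the opposite Borel subgroup, write $\phi(g)=h\,\zeta(g)$ with $h$ in the torus and $\zeta(g)\in\exp\mathfrak n$.

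A superscript $\vee$ denotes the same map for the Langlands dual group. Tropicalization replaces $(+,\times,\div)$ by $(\min,+,-)$.

**Corollary 2.** *For all reduced words $\mathbf i,\mathbf i'$, the map $(x_{\mathbf i}^{-1}\zeta x_{-\mathbf i'})^\vee$ is subtraction-free, and*
$$L_{\mathbf i}(\phi_\lambda b)=\big[(x_{\mathbf i}^{-1}\zeta x_{-\mathbf i'})^\vee\big]_{\rm trop}(c_{\mathbf i'}(b))+L_{\mathbf i}(\phi_\lambda v_\lambda).$$

*Proof.* Move the torus factors to the left in $\phi(x_{-\mathbf i}(z))=\prod_k x_{i_k}(z_k)z_k^{\alpha_{i_k}^\vee}$. This shows that the $k$-th component of $x_{\mathbf i}^{-1}\zeta x_{-\mathbf i}$ is
$$z_k^{-1}\prod_{j>k}z_j^{-a_{i_ji_k}}.$$
Transposing the Cartan matrix and tropicalizing gives the linear part of Theorem A. This proves the case $\mathbf i'=\mathbf i$.

For general $\mathbf i'$, precompose with $(x_{-\mathbf i}^{-1}x_{-\mathbf i'})^\vee$. By [BZ, §5], this map is subtraction-free and tropicalizes to $c_{\mathbf i}c_{\mathbf i'}^{-1}$. $\square$

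This change of word is our only appeal to [BZ], and it is inherent in the statement. The affine map of Theorem A is invertible, so the two-word formula is equivalent to Theorem A together with the cited formula for $c_{\mathbf i}c_{\mathbf i'}^{-1}$.

## 4. Proof of Theorem B

From now on $q=1$. Exponents are ordered lexicographically. For $s\in\mathbb N^N$, put $F^{(s)}=F_{i_1}^{(s_1)}\cdots F_{i_N}^{(s_N)}$.

### 4.1. Leading terms

Let $b\in\mathcal B(\lambda)$ have string datum $t$. Applying (F1) one letter at a time gives
$$b^*(F^{(t)}v_\lambda)=1,\qquad b^*(F^{(s)}v_\lambda)=0\quad\text{for all }s>t. \tag{1}$$
So the vectors $F^{(s)}v_\lambda$, for $s\in c_{\mathbf i}(\mathcal B(\lambda))$, are related to $\mathcal B(\lambda)$ by a unitriangular integer matrix. Inverting it gives
$$b=F^{(t)}v_\lambda+\sum_{s>t}c_sF^{(s)}v_\lambda,\qquad c_s\in\mathbb Z. \tag{2}$$

The homogeneous coordinate ring of $G/B$ is $R=\bigoplus_nV(n\lambda_0)^*$, where $\xi\in V(n\lambda_0)^*$ is viewed as the function $g\mapsto\xi(gv_{n\lambda_0})$ on $G$. Define a ring homomorphism $R\to\mathbb C[z_0,\dots,z_N]$ by
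$$\xi\longmapsto z_0^n\,\xi\big(y_{i_1}(z_1)\cdots y_{i_N}(z_N)v_{n\lambda_0}\big)=\sum_s\xi(F^{(s)}v_{n\lambda_0})\,z^{(n,s)}.$$
By (1), the image of $b_\gamma^*$ has leading term $z^\gamma$. These terms are distinct, so the homomorphism is injective. We identify $R$ with its image.

The cones over $X_w$ and $X^\tau$ in $V(\lambda)$ span $V_w(\lambda)$ and $V^\tau(\lambda)$. Hence the sum of the ideals of these two varieties is
$$I=\bigoplus_n\big(V_w(n\lambda_0)^\perp+V^\tau(n\lambda_0)^\perp\big).$$
By (F6), $I$ has basis $\{b_\gamma^*:\gamma\in\Gamma\setminus\Gamma_w^\tau\}$. The leading exponents of nonzero elements of $I$ are therefore exactly the elements of $\Gamma\setminus\Gamma_w^\tau$. Since $I$ is an ideal,
$$\Gamma+(\Gamma\setminus\Gamma_w^\tau)\subset\Gamma\setminus\Gamma_w^\tau. \tag{3}$$

### 4.2. Relations can be stretched modulo $p$

Let the free algebra $\mathbb Q\langle f_i\rangle$ act on $V(\lambda)$ through $f_i\mapsto F_i$. For $P\in\mathbb Q\langle f_i\rangle$ and a prime $p$, let $P^{[p]}$ be the result of substituting $F_i^{(p)}$ for each $f_i$.

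Let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. Let $M_p$ be the $\mathbb Z_{(p)}$-span of $\mathcal B(p\lambda)$. By (F1), it is stable under every $F_i^{(m)}$.

**Lemma 3.** *If $Pv_\lambda=0$, then $P^{[p]}v_{p\lambda}\in pM_p$ for all sufficiently large primes $p$.*

*Proof.* By the usual presentations of $U(\mathfrak n^-)$ and $V(\lambda)$ [H, §§18.3, 21.4], $P$ is a rational linear combination of elements
$$u\,f_i^{\lambda_i+1}\qquad\text{and}\qquad u\,(\operatorname{ad}f_i)^{1-a_{ij}}(f_j)\,u'\quad(i\ne j),$$
where $u,u'$ are words in the generators. Take $p$ prime to the denominators of the coefficients.

Elements of the first kind contribute zero, because $F_i^{p\lambda_i+p}v_{p\lambda}=0$. For the second kind, put $m=-a_{ij}$ and $\mathcal E=\operatorname{End}_{\mathbb Z_{(p)}}(M_p)$. It suffices to prove
$$(\operatorname{ad}F_i^{(p)})^{m+1}(F_j^{(p)})\in p\,\mathcal E. \tag{4}$$

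Let $\ell$ and $r$ be left and right multiplication by $F_i$ on $\mathcal E\otimes\mathbb Q$, and put $d=\ell-r=\operatorname{ad}F_i$. These operators commute. The divided powers of $\ell$ and $r$ preserve $\mathcal E$, and by the binomial theorem so do those of $d$. In particular, $d^p=p!\,d^{(p)}$ and $r^p=p!\,r^{(p)}$ vanish on $\mathcal E/p\mathcal E$.

We have
$$\operatorname{ad}F_i^{(p)}=(d+r)^{(p)}-r^{(p)}=d^{(p)}+\theta,\qquad \theta=\sum_{0<k<p}\frac{d^k\,r^{p-k}}{k!\,(p-k)!}.$$
The polynomial $\theta^2\in\mathbb Z_{(p)}[d,r]$ is homogeneous of degree $2p$, so each of its monomials is divisible by $d^p$ or by $r^p$. Thus $\theta^2=0$ on $\mathcal E/p\mathcal E$, and on that space
$$(\operatorname{ad}F_i^{(p)})^{m+1}=(d^{(p)})^m\big(d^{(p)}+(m+1)\theta\big).$$

The right side is a multiple of $d^{pm+1}$ in $\mathbb Q[d,r]$. The Serre relation $d^{m+1}(F_j)=0$ and the Leibniz rule give $d^{pm+1}(F_j^p)=0$. So the right side kills $F_j^{(p)}$ already in $\mathcal E$, which proves (4). $\square$

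### 4.3. Dilation

**Proposition 4.** *If $\gamma\in\Gamma_w^\tau$, then $p\gamma\in\Gamma_w^\tau$ for all sufficiently large primes $p$.*

*Proof.* Write $\gamma=(n,t)$ and $\lambda=n\lambda_0$. Let $D$ stand for either $V_w$ or $V^\tau$. In both cases, $D(\lambda)$ is spanned by vectors $uv_\lambda$, where $u$ is a word such that $u^{[p]}v_{p\lambda}\in D(p\lambda)$ for every $p$:

- Let $w=s_{j_1}\cdots s_{j_l}$ be reduced. The points $y_{j_1}(z_1)\cdots y_{j_l}(z_l)B$ are dense in $X_w$. So, for every dominant $\mu$, the space $V_w(\mu)$ is the span of all vectors $F_{j_1}^{m_1}\cdots F_{j_l}^{m_l}v_\mu$. Take the words $f_{j_1}^{m_1}\cdots f_{j_l}^{m_l}$.
- Let $w_0\tau=s_{j_1}\cdots s_{j_l}$ be reduced. Then $v_{w_0\tau\lambda}$ is proportional to $F_{j_1}^{m_1}\cdots F_{j_l}^{m_l}v_\lambda$, where $m_k=\langle s_{j_{k+1}}\cdots s_{j_l}\lambda,\alpha_{j_k}^\vee\rangle$. These exponents are linear in $\lambda$. Take all words ending in $f_{j_1}^{m_1}\cdots f_{j_l}^{m_l}$.

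All these vectors have rational coordinates in $\mathcal B(\lambda)$. Hence $b_\gamma=Qv_\lambda$ for some rational combination $Q$ of such words. Put $f^{(s)}=\prod_k f_{i_k}^{s_k}/s_k!$. By (2),
$$\Big(f^{(t)}+\sum_{s>t}c_sf^{(s)}-Q\Big)v_\lambda=0. \tag{5}$$

The operator $(f^{(s)})^{[p]}$ is $F^{(ps)}$ times an integer congruent to $1$ modulo $p$, because
$$\frac{(pm)!}{m!\,(p!)^m}=\prod_{k=1}^m\binom{kp-1}{p-1}\equiv1\pmod p.$$
Apply Lemma 3 to (5), and then evaluate $b_{p\gamma}^*$. By (1), this form takes the value $1$ on $F^{(pt)}v_{p\lambda}$ and the value $0$ on $F^{(ps)}v_{p\lambda}$ for $s>t$. Therefore, for large $p$,
$$b_{p\gamma}^*\big(Q^{[p]}v_{p\lambda}\big)\equiv1\pmod{p\mathbb Z_{(p)}}.$$
So $b_{p\gamma}^*$ does not vanish on $D(p\lambda)$. By (F6), $b_{p\gamma}\in D(p\lambda)$. $\square$

For example, take $G=SL_3$, $\mathbf i=(1,2,1)$ and $\lambda_1\ge2$. The element $F_2F_1^{(2)}v_\lambda\in V_{s_2s_1}(\lambda)$ has string datum $(1,1,1)$. Here (5) is the Serre relation, and its stretched form is
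$$F_1^{(p)}F_2^{(p)}F_1^{(p)}-F_1^{(2p)}F_2^{(p)}\equiv F_2^{(p)}F_1^{(2p)}\pmod p.$$
This places the element with string datum $(p,p,p)$ in $V_{s_2s_1}(p\lambda)$.

### 4.4. The faces and the family

*The faces.* Let $\gamma\in\Gamma_w^\tau$, and let $\Phi$ be the face of $C$ containing $\gamma$ in its relative interior. Let $\delta$ be any lattice point of $\Phi$. For a large prime $p$ we have $p\gamma-\delta\in\Phi$, so $p\gamma-\delta\in\Gamma$. We also have $p\gamma\in\Gamma_w^\tau$ by Proposition 4. Now (3) forces $\delta\in\Gamma_w^\tau$. Thus $\Gamma_w^\tau$ is the set of lattice points in a union of faces.

Let $J\subset\mathbb C[\Gamma]$ be the span of the $z^\gamma$ with $\gamma\notin\Gamma_w^\tau$. It is the intersection, over these faces $\Phi$, of the kernels of the projections $\mathbb C[\Gamma]\to\mathbb C[\Phi\cap\mathbb Z^{1+N}]$. The targets are normal domains. So $\mathbb C[\Gamma]/J$ is reduced, and its Proj is the union of toric varieties in Theorem B.

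*The family.* By Gordan's lemma and Hilbert's basis theorem, there is a finite set $S$ that generates the monoid $\Gamma$ and contains the exponents of a set of monomial generators of $J$. Put $e(n,t)=\sum_kK^{N-k}t_k$. Choose the integer $K$ so large that, for every $\sigma\in S$, all nonleading monomials of $b_\sigma^*$ have $e$-degree less than $e(\sigma)$.

Write each $\gamma\in\Gamma$ as a sum of elements of $S$, with at least one summand outside $\Gamma_w^\tau$ if $\gamma\notin\Gamma_w^\tau$. Let $g_\gamma$ be the corresponding product of the $b_\sigma^*$. Then
$$g_\gamma=z^\gamma+(\text{terms of smaller $e$-degree}).$$
The $g_\gamma$ are thus linearly independent. Counting dimensions in each degree $n$ shows that they form a basis of $R$, and that those with $\gamma\notin\Gamma_w^\tau$ form a basis of $I$. Moreover, $g_\gamma g_\delta-g_{\gamma+\delta}$ is a combination of the $g_\beta$ with $e(\beta)<e(\gamma+\delta)$.

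Let $h$ be an indeterminate, and let bars denote images in $R/I$. It follows that
$$\mathcal A=\bigoplus_{\gamma\in\Gamma_w^\tau}\mathbb C[h]\,h^{e(\gamma)}\bar g_\gamma\ \subset\ (R/I)[h]$$
is a $\mathbb C[h]$-subalgebra. It is free over $\mathbb C[h]$, graded by $n$, and generated by the elements $h^{e(\sigma)}\overline{b_\sigma^*}$ with $\sigma\in S$. Its fibres are
$$\mathcal A/(h)\cong\mathbb C[\Gamma]/J,\qquad \mathcal A/(h-c)\cong R/I\quad(c\ne0).$$

The first ring is the associated graded ring of the second for the filtration by $e$-degree. Since the first is reduced, so is the second. Hence $\operatorname{Proj}(R/I)$ is the variety $X_w^\tau$, and $\operatorname{Proj}\mathcal A\to\mathbb A^1$ is the required flat projective family. This proves Theorem B. $\square$

Since $W$ is finite, one choice of $S$ and $e$ serves all pairs $(w,\tau)$. All these families are then closed subfamilies of a single toric degeneration of $G/B=X_{w_0}^{w_0}$.
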